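# A short proof of the constructive Kan–Quillen model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof, without excluded middle or choice, that simplicial sets carry the proper cartesian Kan–Quillen model structure. The main new step extends a Kan fibration from a horn to the simplex: take a fibrant replacement over the simplex, collapse its part over the horn back onto the given fibration, and repeat. It follows that anodyne maps satisfy two-out-of-three among cofibrations between cofibrant objects. The model structure and both halves of properness are deduced directly.

## Introduction

A *fibration* is a map of simplicial sets with the right lifting property against the horn inclusions $\Lambda^n_k\subset\Delta^n$, $n\ge1$. A *trivial fibration* is a map with the right lifting property against the boundary inclusions $\partial\Delta^n\subset\Delta^n$. A monomorphism $A\subset B$ is *decidable* if every simplex of $B$ either lies in $A$ or does not.

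**Theorem** (Henry [H, Theorem 1.1]). *Constructively, simplicial sets carry a proper cartesian model structure in which:*

* *the fibrations and trivial fibrations are as above;*
* *the cofibrations are the decidable monomorphisms $A\subset B$ such that degeneracy is decidable for the simplices of $B$ outside $A$;*
* *the trivial cofibrations are the retracts of $\omega$-composites of pushouts of coproducts of horn inclusions.*

Classically this is Quillen's theorem [Q]. Constructively, not every object is cofibrant, so even left properness needs an argument.

### Previous proofs

Henry's proof uses weak model structures on simplicial and semisimplicial sets, together with a constructive version of Moss's analysis [M] of Kan's functor $\mathrm{Ex}^\infty$.

The simplest proofs known to me are the two by Gambino, Sattler and Szumiło [GSS]. Both start by developing several notions of weak homotopy equivalence and a fibration category over each cofibrant base.

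* The first then uses bisimplicial sets, $\mathrm{Ex}^\infty$, and a cofibrant replacement functor analysed through Quillen's Theorem A.
* The second adapts Sattler's classical proof [S]. It extends fibrations along anodyne maps by means of the *equivalence extension property*, which comes from the glueing construction of [CCHM]. This requires a delicate proof that certain dependent products preserve cofibrancy.

Left properness takes a further argument, dual to the $\mathrm{Ex}^\infty$ proof of right properness. The generalisation in [GHSS] also goes through equivalence extension. Other classical proofs that fibrations extend along anodyne maps use minimal fibrations or $\mathrm{Ex}^\infty$; see [K, §3.3.8].

### What is new

The proof below uses no subdivision, minimal fibrations, semisimplicial or bisimplicial sets, fibration categories, equivalence extension, or dependent products along cofibrations. Three arguments, which to my knowledge are new, replace them.

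1. **Extension by collapsing** (Lemma 4 and Proposition 5). Fibrations are extended along horns using only factorisations, pushouts and one lifting problem at each stage. The extension is cofibrant by construction.
2. **A single definition of weak equivalence** (§4). A map is a weak equivalence if a cofibrant replacement of it is anodyne. This applies to all objects at once, so there are no competing notions to compare.
3. **Left properness by restriction** (§5). We choose any cofibrant replacement of a pushout and restrict it to the pieces. No special replacement functor is needed.

The other ingredients are known. The description of cofibrations is Henry's, Lemma 2 goes back to Gabriel and Zisman [GZ], and Lemma 3 is the Frobenius argument of [GS, GSS]. The plan of deriving a model structure from fibration extension is Sattler's [S], as is the form of the gluing step in Proposition 6. For cancellation properties as criteria for model structures, see Cavallo and Sattler [CS, §3].

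All of these ingredients are proved here. We assume only elementary category theory, including the formal properties of lifting problems.

## 1. Preliminaries

We work in CZF. As in [H, GSS], a lifting property is witnessed by a function that chooses lifts, and every proof constructs witnesses from witnesses. Section 6 comments further on foundations.

Put $I=\Delta^1$, with vertices $0$ and $1$, and write $\bar e=1-e$. Given maps $X\to Y\leftarrow B$, write $X|_B=X\times_YB$. Pullback preserves colimits, as it does in sets.

We use two elementary facts about decidable monomorphisms.

**(P)** If $A\subset B$ is decidable, then any pushout $B\cup_AC$ is, in each degree, the disjoint union $C\sqcup(B\setminus A)$.

**(L)** If $P^0\subset P^1\subset\cdots$ are decidable, then finitely many simplices of the union lie together in a *least* $P^n$. In particular, a map from a simplex, horn or boundary to the union factors through a least $P^n$.

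A *cell complex* is an $\omega$-composite of pushouts of coproducts of boundary inclusions. A *horn complex* is defined likewise from horn inclusions. *Cofibrations* are the retracts of cell complexes, and *anodyne maps* are the retracts of horn complexes. An object $X$ is *cofibrant* if $\varnothing\to X$ is a cofibration.

The small object argument attaches one cell for every lifting problem and repeats this $\omega$ times. It needs no choice, since by (L) each lifting problem in the colimit has a first stage at which it appears. Thus every map factors functorially as a cell complex followed by a trivial fibration, and as a horn complex followed by a fibration.

A map that lifts against the second factor of its own factorisation is a retract of the first factor (the *retract argument*). We therefore have two weak factorisation systems, with the usual closure properties. Horn inclusions are cell complexes, so anodyne maps are cofibrations and trivial fibrations are fibrations.

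**Lemma 1.**

(a) *A map $A\to B$ is a cofibration if and only if it is a decidable monomorphism and degeneracy is decidable outside $A$. In particular, a decidable monomorphism into a cofibrant object is a cofibration.*

(b) *Each $\Delta^n$ is cofibrant. Subobjects and binary products of cofibrant objects are cofibrant.*

*Proof.* (a) Suppose first that $A\to B$ is a cell complex. By (P) it is decidable, and the simplices outside $A$ are the pairs consisting of an $n$-cell and a surjection $\sigma\colon[m]\to[n]$. Such a simplex is degenerate if $\sigma\ne\mathrm{id}$. If $\sigma=\mathrm{id}$ it is nondegenerate, because its proper faces lie in an earlier stage and it does not. So the condition holds.

The condition passes to retracts. Indeed, if $s\colon B\to B'$ exhibits $A\to B$ as a retract of $A'\subset B'$, then $A\to B$ is monic, $b\in A$ if and only if $sb\in A'$, and $b$ is degenerate if and only if $sb$ is.

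Conversely, assume the condition. By induction on dimension, every simplex outside $A$ has the form $x\sigma$ with $x$ nondegenerate and $\sigma$ surjective. This form is unique, by the Eilenberg–Zilber argument. Suppose $x\sigma=y\tau$ are two such forms. For any section $d$ of $\sigma$ we have $x=y\tau d$, so $\tau d$ is injective. By symmetry $x$ and $y$ have equal dimension, so $\tau d=\mathrm{id}$ and $x=y$. Every point of the domain of $\sigma$ is in the image of some section $d$, so $\tau=\sigma$.

Let $B^n\subset B$ be generated by $A$ and the simplices of dimension less than $n$. By uniqueness and (P), $B^{n+1}$ is obtained from $B^n$ by attaching one cell for each nondegenerate $n$-simplex outside $A$. So $A\to B$ is a cell complex.

(b) Degeneracy is decidable in $\Delta^n$. A degenerate simplex is a degeneracy of one of its own faces, so degeneracy in a subobject agrees with degeneracy in the ambient object. Finally, write a simplex of a product as $(x\sigma,y\tau)$, with both components in the form above. By uniqueness, it is degenerate exactly when some $i$ satisfies both $\sigma(i)=\sigma(i+1)$ and $\tau(i)=\tau(i+1)$. This is decidable. ∎

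For monomorphisms $i\colon A\subset B$ and $j\colon K\subset L$, write $i\,\square\,j$ for the pushout product $A\times L\cup B\times K\subset B\times L$. Let $\delta_e$ be the inclusion of the vertex $e$ in $I$.

A *compression* of a cofibration $j\colon K\subset L$ consists of $e\in\{0,1\}$ and a map $H\colon L\times I\to L$ such that

$$H|_{L\times\bar e}=\mathrm{id},\qquad H(K\times I\cup L\times e)\subset K.$$

The maps $L\times\bar e\subset L\times I\xrightarrow{H}L$ then exhibit $j$ as a retract of $j\,\square\,\delta_e$.

**Lemma 2.**

(a) *Every horn inclusion has a compression.*

(b) *A cofibration with a compression is anodyne.*

(c) *If $i$ and $j$ are cofibrations, so is $i\,\square\,j$. It is anodyne if either $i$ or $j$ is.*

*Proof.* (a) A simplex of $\Delta^n$ lies in $\Lambda^n_k$ exactly when it misses a vertex other than $k$. Define $H$ on vertices as follows.

* If $k<n$, take $e=0$, $H(x,0)=\min(x,k)$ and $H(x,1)=x$.
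* If $k=n$, take $e=1$, $H(x,0)=x$ and $H(x,1)=n$.

In both cases $H$ is monotone and $H(x,t)\in\{x,k\}$, so $H$ preserves the horn. At the end $e$ it misses a vertex other than $k$, namely $n$ in the first case and $0$ in the second.

(b) and (c). By the exponential adjunction, assertions of the form (c) can be checked on generators in each variable. The pushout product of two boundary inclusions is a decidable monomorphism into $\Delta^m\times\Delta^n$, hence a cofibration by Lemma 1. This proves the first assertion of (c).

Next we show that $i\,\square\,\delta_e$ is anodyne for every cofibration $i$. We may take $i$ to be $\partial\Delta^n\subset\Delta^n$ and, reversing orders if necessary, $e=0$. The prism $\Delta^n\times I$ is the union of the simplices

$$t_k=\big((0,0),\dots,(k,0),(k,1),\dots,(n,1)\big),\qquad 0\le k\le n.$$

Attach them to $\partial\Delta^n\times I\cup\Delta^n\times0$ in the order $t_n,\dots,t_0$. The face $d_kt_k$ is new when $t_k$ is attached. The face $d_{k+1}t_k$ lies in $t_{k+1}$, or in $\Delta^n\times0$ if $k=n$. The other faces lie in $\partial\Delta^n\times I$. So $t_k$ is attached along $\Lambda^{n+1}_k$, as required.

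A cofibration $j$ with a compression is a retract of $j\,\square\,\delta_e$, so (b) follows. If $j$ is a horn inclusion, then by (a), $i\,\square\,j$ is a retract of the anodyne map $(i\,\square\,j)\,\square\,\delta_e$. This proves the rest of (c). ∎

**Lemma 3.** *Let $X\to Y$ be a fibration with $X$ cofibrant. If $A\to Y$ is anodyne, so is $X|_A\to X$.*

*Proof.* The map $A\to Y$ is a retract, over $Y$, of a horn complex. Since pullback preserves colimits, it suffices to show that $X|_K\subset X|_L$ is anodyne for every horn inclusion $K\subset L$ and every map $L\to Y$.

By Lemma 1, $X|_L\subset X\times L$ is cofibrant and $X|_K\subset X|_L$ is a cofibration. Let $(e,H)$ be a compression of the horn, and let $q\colon X|_L\to L$ be the projection. Since $X|_L\times\bar e\subset X|_L\times I$ is anodyne and $q$ is a fibration, there is a map

$$\widetilde H\colon X|_L\times I\to X|_L$$

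that is the identity at $\bar e$ and satisfies $q\widetilde H=H(q\times I)$. This equation shows that $\widetilde H$ is a compression of $X|_K\subset X|_L$. Apply Lemma 2(b). ∎

## 2. Extending fibrations

In Lemma 4 and Proposition 5, $K\subset L$ is a horn inclusion and $p\colon E\to K$ is a fibration with $E$ cofibrant.

Factoring $E\to L$ gives a fibration over $L$, but it may have extra simplices over $K$. The next lemma lets us remove them.

**Lemma 4.** *Suppose $E\to L$ factors as an anodyne map $E\subset R$ followed by a map $q\colon R\to L$. Then $E\subset R|_K$ has a retraction over $K$.*

*Proof.* Put $S=R|_K$. By Lemma 1, $E\subset S$ is a cofibration. Let $(e,H)$ be a compression of the horn, and consider these subobjects of $R\times I$:

$$E\times\bar e\ \subset\ E\times I\ \subset\ E\times I\cup R\times e\ \subset\ S\times I\cup R\times e=:T.$$

All three inclusions are anodyne. The first is anodyne by Lemma 2(c), the second is a pushout of $E\subset R$, and the third is a pushout of $(E\subset S)\,\square\,\delta_e$.

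The map $H(q\times I)$ sends $T$ into $K$ and restricts to $p$ on $E\times\bar e$. Since $p$ is a fibration, the identity $E\times\bar e\to E$ extends to a map $G\colon T\to E$ with $pG=H(q\times I)$. As $H$ is the identity at $\bar e$, the restriction of $G$ to $S\times\bar e$ is a retraction over $K$. ∎

**Proposition 5.** *There is a fibration $P\to L$ with $P$ cofibrant and $P|_K=E$.*

*Proof.* We construct objects $P^n$ over $L$ such that $P^n|_K=E$ and $E\subset P^n$ is anodyne. Start with $P^0=E$.

Given $P^n$, factor $P^n\to L$ as an anodyne map $P^n\subset R^n$ followed by a fibration $R^n\to L$. Then $E\subset R^n$ is anodyne, so $R^n$ is cofibrant and Lemma 4 gives a retraction $\rho\colon R^n|_K\to E$ over $K$. Form the following pushout over $L$:

$$\begin{array}{ccc}
R^n|_K&\hookrightarrow&R^n\\
{\scriptstyle\rho}\big\downarrow&&\big\downarrow\\
E&\hookrightarrow&P^{n+1}.
\end{array}$$

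The top map is anodyne by Lemma 3, hence so is the bottom map. By (P), in each degree

$$P^{n+1}=E\sqcup\big(R^n\setminus R^n|_K\big).$$

Thus $P^{n+1}|_K=E$, which completes the recursive step.

The composite $P^n\to R^n\to P^{n+1}$ is the identity on $E$. Outside $E$, it is the decidable inclusion $P^n\setminus E\subset R^n\setminus R^n|_K$. So it is a decidable monomorphism, and hence a cofibration by Lemma 1.

Put $P=\bigcup_nP^n$. Then $P$ is cofibrant and $P|_K=E$. Given a horn lifting problem for $P\to L$, take the least $n$ such that the horn lands in $P^n$. Solve the problem in the fibration $R^n\to L$ and map the solution to $P^{n+1}$. Thus $P\to L$ is a fibration. ∎

**Proposition 6.** *Let $B\to Y$ be anodyne, and let $E\to B$ be a fibration with $E$ cofibrant. There is a fibration $E'\to Y$ with $E'|_B=E$.*

*Proof.* Factor $B\to Y$ as a horn complex $B\to Y'$ followed by a fibration. The fibration has a section $Y\to Y'$ under $B$, along which we can pull back an extension over $Y'$. So we may assume that $B\to Y$ is a horn complex, with stages $B=Y^0\subset Y^1\subset\cdots$.

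We construct fibrations $E^n\to Y^n$ with $E^n$ cofibrant, $E^0=E$, and $E^{n+1}|_{Y^n}=E^n$. Let $K_c\subset L_c$ be the horn inclusions attached to $Y^n$. Each $E^n|_{K_c}\subset E^n\times K_c$ is cofibrant. Proposition 5 therefore gives fibrations $P_c\to L_c$ with $P_c$ cofibrant and $P_c|_{K_c}=E^n|_{K_c}$.

Let $E^{n+1}$ be the pushout of

$$E^n\longleftarrow\coprod_cP_c|_{K_c}\longrightarrow\coprod_cP_c.$$

The right-hand map is a cofibration by Lemma 1, so $E^{n+1}$ is cofibrant. By (P), the map $E^{n+1}\to Y^{n+1}$ is, in each degree, the disjoint union of $E^n\to Y^n$ and the maps

$$P_c\setminus P_c|_{K_c}\longrightarrow L_c\setminus K_c.$$

Hence its pullback to $Y^n$ is $E^n$, and its pullback to $L_c$ is $P_c$.

Every simplex of $Y^{n+1}$ either lies in $Y^n$ or comes from a unique simplex of $\coprod_c(L_c\setminus K_c)$. We solve a horn lifting problem over that simplex in $E^n$ or in $P_c$ accordingly. So $E^{n+1}\to Y^{n+1}$ is a fibration.

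Finally, put $E'=\bigcup_nE^n$. Then $E'|_{Y^n}=E^n$ for all $n$. We solve a horn lifting problem for $E'\to Y$ at the least stage containing its base simplex. ∎

## 3. Cancellation for anodyne maps

**Proposition 7.** *Let $A\xrightarrow{i}B\xrightarrow{j}C$ be cofibrations with $A$ cofibrant. If two of $i$, $j$, $ji$ are anodyne, so is the third.*

*Proof.* Anodyne maps are closed under composition.

Suppose $j$ and $ji$ are anodyne. Factor $i$ as an anodyne map $A\to E$ followed by a fibration $E\to B$. Then $E$ is cofibrant, so Proposition 6 extends this fibration to $E'\to C$. Since $ji$ is anodyne, $A\to E\subset E'$ extends to a section $C\to E'$. This restricts to a section $B\to E'|_B=E$ under $A$. Hence $i$ is a retract of $A\to E$.

Suppose $i$ and $ji$ are anodyne. Factor $j$ as an anodyne map $u\colon B\to E$ followed by a fibration $E\to C$. We lift against this fibration three times, regarding cylinders as objects over $C$ by projection.

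1. Extend $ui$ along $ji$ to a section $v\colon C\to E$.
2. Extend along $A\times I\cup B\times\partial I\subset B\times I$ to obtain a homotopy $h$ over $C$ from $vj$ to $u$, constant on $A$.
3. Extend $h\cup v$ along $B\times I\cup C\times0\subset C\times I$.

The inclusions in steps 2 and 3 are anodyne by Lemma 2(c). The end $C\times1\to E$ of the last lift is a section extending $u$. Hence $j$ is a retract of $u$. ∎

**Lemma 8.** *Let $i\colon A\to B$ be a cofibration. If $q\colon B\to Y$ and $qi$ are trivial fibrations, then $i$ is anodyne.*

*Proof.* Lifting $i$ against $qi$ gives a retraction $r\colon B\to A$ over $Y$. Lifting the cofibration $A\times I\cup B\times\partial I\subset B\times I$ against $q$ gives a homotopy from $ir$ to the identity, constant on $A$. This is a compression of $i$, so Lemma 2(b) applies. ∎

## 4. The model structure

A *cofibrant replacement* of $X$ is a trivial fibration $X'\to X$ with $X'$ cofibrant. A *resolution* of $f\colon X\to Y$ is a commutative square

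$$\begin{array}{ccc}
X'&\xrightarrow{\ i\ }&Y'\\
{\scriptstyle a}\big\downarrow&&\big\downarrow{\scriptstyle b}\\
X&\xrightarrow{\ f\ }&Y
\end{array}$$

in which $a$ and $b$ are cofibrant replacements and $i$ is a cofibration. Any cofibrant replacement $a$ extends to a resolution, by factoring $fa$. We call the resolution *anodyne* if $i$ is anodyne.

**Definition.** A map is a *weak equivalence* if it has an anodyne resolution.

**Lemma 9.** *Every resolution of a weak equivalence is anodyne. Weak equivalences satisfy two-out-of-three.*

*Proof.* Let $X^1\to Y^1$ and $X^2\to Y^2$ be resolutions of $f\colon X\to Y$. Form two successive factorisations into a cofibration and a trivial fibration:

$$X^1\sqcup X^2\to X^3\to X,\qquad
X^3\cup_{X^1\sqcup X^2}(Y^1\sqcup Y^2)\to Y^3\to Y.$$

Then $X^3\to Y^3$ is a cofibration. For $k=1,2$, the maps $X^k\to X^3$ and $Y^k\to Y^3$ are cofibrations, and they are anodyne by Lemma 8. Proposition 7 gives

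$$X^k\to Y^k\text{ anodyne}\iff X^k\to Y^3\text{ anodyne}\iff X^3\to Y^3\text{ anodyne}.$$

The last condition does not depend on $k$, which proves the first assertion.

Given $X\to Y\to Z$, choose a resolution $X'\to Y'$ of the first map and then a resolution $Y'\to Z'$ of the second. Their composite resolves the composite map. Apply the first assertion and Proposition 7. ∎

**Lemma 10.** *Trivial fibrations are weak equivalences. So is every pullback of an anodyne map along a fibration, and in particular every anodyne map.*

*Proof.* Let $X\to Y$ be a fibration, and choose a cofibrant replacement $X'\to X$. If $X\to Y$ is trivial, the identity of $X'$ resolves it.

Now let $A\to Y$ be anodyne. By Lemma 3, $X'|_A\to X'$ is anodyne. Its domain is cofibrant, being a subobject of $X'$, and $X'|_A\to X|_A$ is a trivial fibration by pullback. So it is a resolution of $X|_A\to X$. ∎

**Proposition 11.** *The cofibrations, fibrations and weak equivalences form a cartesian model structure whose trivial cofibrations are the anodyne maps and whose trivial fibrations are those defined in the introduction.*

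*Proof.* We have the two weak factorisation systems, two-out-of-three, and Lemma 10. Three points remain.

*A fibration $f\colon X\to Y$ that is a weak equivalence is a trivial fibration.* Take an anodyne resolution, labelled as in the square above. Lifting $i$ against $f$ gives $h\colon Y'\to X$ with $hi=a$ and $fh=b$. Consider a lifting problem $u\colon\partial\Delta^n\to X$, $v\colon\Delta^n\to Y$. Since $\partial\Delta^n$ is cofibrant, $u=au'$ for some $u'$. Since $b$ is a trivial fibration, $iu'$ extends to $w\colon\Delta^n\to Y'$ with $bw=v$. Then $hw$ solves the problem.

By two-out-of-three, it follows that a map is a weak equivalence exactly when the fibration in its (anodyne, fibration) factorisation is trivial.

*A cofibration that is a weak equivalence is anodyne.* It lifts against the fibration in this factorisation, so the retract argument applies.

*Weak equivalences are closed under retracts.* The factorisation is functorial, and trivial fibrations are closed under retracts.

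This gives the model structure. It is cartesian by Lemma 2(c) and the cofibrancy of $\Delta^0$. ∎

## 5. Properness

**Proposition 12.** *The model structure is right proper.*

*Proof.* Factor a weak equivalence as an anodyne map followed by a trivial fibration. After pullback along a fibration, both factors are weak equivalences by Lemma 10. ∎

**Proposition 13.** *The model structure is left proper.*

*Proof.* Let $A\subset B$ be a cofibration and $f\colon A\to C$ a weak equivalence. We must show that $g\colon B\to D=B\cup_AC$ is a weak equivalence.

*Step 1: the case where $f$ is a decidable monomorphism.* Here $A$, $B$ and $C$ are subobjects of $D$, by (P). Choose a cofibrant replacement $D'\to D$, and let $A',B',C'$ be their preimages. These are subobjects of $D'$, hence cofibrant, so they are cofibrant replacements of $A,B,C$.

The inclusion $A'\subset C'$ is decidable, hence a cofibration. It resolves $f$, so it is anodyne by Lemma 9. Its pushout $B'\subset D'$ is an anodyne resolution of $g$.

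*Step 2: mapping cylinders.* For any map $\varphi\colon X\to Y$, put $M_\varphi=(X\times I)\cup_{X\times0}Y$. Then $\varphi=\pi m_\varphi$, where $m_\varphi\colon X\times1\to M_\varphi$ is a decidable monomorphism by (P), and $\pi\colon M_\varphi\to Y$ is the projection. We claim that $\pi$ is a weak equivalence.

For every $Z$, the inclusions $Z\times e\to Z\times I$ are weak equivalences: a cofibrant replacement $Z'$ gives the anodyne resolution $Z'\times e\to Z'\times I$. By two-out-of-three, if one end of a homotopy is a weak equivalence, so is the other.

Let $\iota\colon Y\to M_\varphi$ be the inclusion. The formula $((x,s),t)\mapsto(x,\min(s,t))$, together with the constant homotopy on $Y$, defines a homotopy from $\iota\pi$ to the identity. So $\iota\pi$ is a weak equivalence. Since $\pi\iota=\mathrm{id}$, the map $\pi$ is a retract of $\iota\pi$, which proves the claim.

Consequently $\varphi$ is a weak equivalence if and only if $m_\varphi$ is.

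*Step 3: the general case.* The map $m_g$ factors as

$$B\ \longrightarrow\ (A\times I\cup B\times1)\cup_{A\times0}C\ \longrightarrow\ (B\times I)\cup_{A\times0}C=M_g.$$

The first map is the pushout of $m_f$ along $A\subset B$, so it is a weak equivalence by Steps 1 and 2. The second is a pushout of $(A\subset B)\,\square\,\delta_1$, so it is anodyne. Thus $m_g$ is a weak equivalence, and by Step 2 so is $g$. ∎

Lemma 1(a) and Propositions 11–13 prove the Theorem. A model structure is determined by its cofibrations and fibrations, so our weak equivalences agree with those of [H] and [GSS].

## 6. Remarks on foundations

**No choice is used.** The recursions in Propositions 5 and 6 apply specified operations to the given lifting functions. In particular, the family $(P_c)$ comes from one construction applied uniformly in $c$. We never decide whether two cells are equal. Each result needs only finitely many witnesses as input, so the proof also applies when a fibration is defined, as in [H], as a map that merely *admits* a lifting function.

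**The proof also works in an elementary topos with a natural numbers object.** The point to check is that the recursively defined sequences of simplicial sets exist without Replacement. Every pushout in these recursions has the form (P), so no quotients occur. A newly attached simplex is specified by stage numbers, a simplicial operator, and finitely many earlier or given simplices. All stages can therefore be represented as subsets of one set of finite trees, labelled by natural numbers and simplices of the input objects. Their structure maps and lifting witnesses are relations on that set, so ordinary recursion in a power object suffices.

## References

[CCHM] C. Cohen, T. Coquand, S. Huber, A. Mörtberg, *Cubical type theory: a constructive interpretation of the univalence axiom*, TYPES 2015, LIPIcs 69 (2018).

[CS] E. Cavallo, C. Sattler, *Relative elegance and cartesian cubes with one connection*, arXiv:2211.14801.

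[GHSS] N. Gambino, S. Henry, C. Sattler, K. Szumiło, *The effective model structure and ∞-groupoid objects*, Forum Math. Sigma 10 (2022), e34.

[GS] N. Gambino, C. Sattler, *The Frobenius condition, right properness, and uniform fibrations*, J. Pure Appl. Algebra 221 (2017), 3027–3068.

[GSS] N. Gambino, C. Sattler, K. Szumiło, *The constructive Kan–Quillen model structure: two new proofs*, Quart. J. Math. 73 (2022), 1307–1373.

[GZ] P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[H] S. Henry, *A constructive account of the Kan–Quillen model structure and of Kan's $\mathrm{Ex}^\infty$ functor*, arXiv:1905.06160; Cah. Topol. Géom. Différ. Catég. LXVI-1 (2025).

[K] J. Lurie, *Kerodon*, kerodon.net, Tag 00ZR.

[M] S. Moss, *Another approach to the Kan–Quillen model structure*, arXiv:1506.04887.

[Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Mathematics 43, Springer, 1967.

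[S] C. Sattler, *The equivalence extension property and model structures*, arXiv:1704.06911.
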